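# Improving on least squares under unknown heteroscedasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the normal linear model in which every observation has its own unknown variance, and ask whether Stein's phenomenon survives. We show that it does. For every connected design with at least six observations, and for every design with leverages below 1/3, least squares is inadmissible under quadratic loss if and only if there are at least three regressors. The domination is exact and holds for all variance patterns, even with a single residual degree of freedom. As in Tan's (2015) approach for known variances, the direction of shrinkage is a matrix to be chosen. We let this matrix act on the residuals as well as on the fitted values. For a class of designs with many regressors, we also construct an estimator that dominates least squares for all variance patterns and achieves nearly the gain of ideal James–Stein shrinkage whenever no single variance is a large part of the total.

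## 1. Introduction

Regression errors are routinely assumed to have unequal variances of unknown form (White, 1980). Let

$$Y\sim N(\mu,\Sigma),\qquad \mu=F\beta,\qquad \Sigma=\operatorname{diag}(\sigma_1^2,\ldots,\sigma_n^2),\tag{1}$$

where $F$ is a known $n\times p$ matrix of rank $p$. The vector $\beta$ and the positive numbers $\sigma_i^2$ are *unknown and unrestricted*. Let $P$ be the orthogonal projection onto the column space $\mathcal V$ of $F$, and put $M=I-P$ and $m=n-p$. The numbers $P_{ii}$ are the leverages. Write

$$X=PY,\qquad R=MY,\qquad w=\|R\|^2,\qquad \varepsilon=Y-\mu,\qquad \xi=P\varepsilon .$$

We estimate $\mu$ under the loss $\|\delta-\mu\|^2$. Other quadratic losses are covered by Corollary 1. The least squares estimator $X$ has risk $T=\operatorname{tr}(P\Sigma)$. For a function $h$ with values in $\mathcal V$, the risk of $X-h$ is $T-\Delta(h)$, where

$$\Delta(h)=E\{2\xi^{\mathrm T}h-\|h\|^2\}.$$

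We call $\Delta(h)$ the gain. If the loss is divided by $T$, then $X$ is minimax with constant risk, so any estimator that dominates $X$ is minimax too.

For $p\ge3$, improvements on $X$ are classical when the variances are equal, known, or estimated from independent replicates. Model (1) offers none of these. There are $n$ variances and fewer than $n$ residual degrees of freedom. The residuals are correlated with $X$, and the covariance of $X$ can be arbitrarily close to rank one. To our knowledge, it has been open whether $X$ is admissible in (1).

We answer the question for two large classes of designs. Join observations $i\ne k$ when $P_{ik}\ne0$, and call the design *connected* if the resulting graph is connected. A generic design with $n>p$ is connected. If the design is connected and $n\ge6$, or if all leverages are below $1/3$, then $X$ is inadmissible exactly when $p\ge3$ (Theorem 3). With many regressors, this robustness can be had at an arbitrarily small loss of efficiency (Theorem 4).

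The construction rests on two ideas. The first resembles that of Tan (2015), who separates the direction of shrinkage from its magnitude and chooses the direction to level the largest contributions to Stein's identity. His choice requires the variances. We show that a direction matrix that also acts on the residuals can level the contributions of all observations without knowledge of their variances.

The second idea deals with the unknown overall scale. We prove an identity showing that the cubed residuals always have nonnegative correlation with the least squares error. The correlation is strictly positive unless the residuals are distributed as under homoscedasticity. Where it is positive, it can pay for any loss caused by shrinkage. Where it vanishes, the leveling can be carried out exactly.

Section 2 reviews earlier work. Section 3 constructs and evaluates the estimators, Section 4 gives examples, and Section 5 concludes. Proofs are in the Appendix.

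## 2. Existing estimators

When $\Sigma=\sigma^2I$ and $p\ge3$, $X$ is dominated by $(1-cw/\|X\|^2)X$ with $c=(p-2)/(m+2)$ (Stein, 1956; James and Stein, 1961).

Suppose next that $X$ has a known covariance $D$, written in coordinates in which it is diagonal. For a nonnegative diagonal matrix $A$ and $c\ge 0$, Tan (2015, Theorem 1) shows that $h=cAX/\|AX\|^2$ satisfies

$$\Delta(h)\ge E\frac{c(2c^*-c)}{\|AX\|^2},\qquad c^*=\operatorname{tr}(DA)-2\lambda_{\max}(DA).\tag{2}$$

Berger's (1976) estimator is the case $A=D^{-1}$. Tan's optimal direction makes the largest diagonal entries of $DA$ equal.

In model (1), no fixed $A$ keeps $c^*$ positive, because $D=P\Sigma P$ is nearly of rank one when one variance is much larger than the rest. The failure is real. Take $\Sigma=e_ie_i^{\mathrm T}$ with $0<P_{ii}<1$, and let $\mu$ tend to infinity along $Pe_i$. For the rule $(1-cw/\|X\|^2)_+X$ with any $c>0$,

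$$\|\mu\|^2\Delta\to-2cE(w\|\xi\|^2)-c^2E(w^2)<0 .$$

By continuity, the gain is also negative at some positive definite $\Sigma$.

Exact results for unknown variances assume more structure. Berger and Bock (1976) have an independent chi-squared estimate of the variance of each coordinate. Berger et al. (1977), Gleser (1986) and, under invariant loss, Chételat and Wells (2012) have an independent Wishart matrix. The setting closest to ours is that of George (1991). He observes two vectors with a common mean and two unknown scalar variances, and dominates their fixed convex combinations.

Other results are asymptotic. They include shrinkage with an estimated covariance (Wang et al., 2014; Hansen, 2016), and reweighting when the variances are functions of the regressors (Carroll, 1982; Cragg, 1983; Robinson, 1987). Cubed residuals have been used to gain asymptotic efficiency under nonnormality (Im and Schmidt, 2008). None of these results gives finite-sample domination in (1).

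## 3. Proposed approach

### 3.1 A sketch

Let $\circ$ denote the entrywise product, and define

$$\Lambda=\operatorname{diag}(P_{11},\ldots,P_{nn})-P\circ P,\qquad \Omega=M\Sigma M .$$

Because $\sum_kP_{ik}^2=P_{ii}$, the matrix $\Lambda$ is the Laplacian of the graph with edge weights $P_{ik}^2$. For a connected design, its range consists of the vectors whose entries sum to zero. With $\sigma^2=(\sigma_1^2,\ldots,\sigma_n^2)^{\mathrm T}$,

$$E(\xi_iR_i)=(P\Sigma M)_{ii}=(\Lambda\sigma^2)_i .\tag{3}$$

We use estimators $X-\eta h$ in which $h$ is a scalar multiple of $aX+P\operatorname{diag}(q)R$ for some scalar $a$ and vector $q$. The first term shrinks the fit. The second is a first-order reweighting of the observations. There are three steps.

(i) Put a multiple of $R_i^2/M_{ii}$ in $q_i$. This gives a first-order gain unless $\Omega$ is proportional to $M$.

(ii) Choose the rest of $q$ to level the contributions of the observations. If $G=PGP$ is a fixed matrix and $u$ a fixed vector, then by (3)

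$$E\,\xi^{\mathrm T}\{G\xi+P\operatorname{diag}(u)R\}=\sum_i\sigma_i^2\{G_{ii}+(\Lambda u)_i\}.$$

We can solve

$$(\Lambda u)_i=\frac{\operatorname{tr}G}{m}M_{ii}-G_{ii}\qquad(i=1,\ldots,n),\tag{4}$$

because the right sides sum to zero. The preceding expectation is then $(\operatorname{tr}G)E(w)/m$ for *every* $\Sigma$. Only the trace of $G$ matters, and the eigenvalue $\lambda_{\max}(DA)$ in (2) no longer appears.

(iii) Choose the magnitude $\eta$ so that the first-order gain exceeds the quadratic cost.

### 3.2 Constructing estimators: Step (i)

Assume that all $M_{ii}>0$. For a symmetric matrix $\Gamma=M\Gamma M$, define

$$V_i(\Gamma)=(\Gamma^2)_{ii}-\frac{\Gamma_{ii}^2}{M_{ii}}=\Big\|\Gamma Me_i-\frac{\Gamma_{ii}}{M_{ii}}Me_i\Big\|^2,\qquad B(\Sigma)=\sum_iV_i(\Omega).$$

**Theorem 1.** *Let $\Sigma$ be diagonal and nonnegative definite.*

*(i) For $t\ge0$ and $\Gamma=\Omega(I+t\Omega)^{-1}$,*

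$$E\Big(e^{-tw/2}\sum_i\frac{\xi_iR_i^3}{M_{ii}}\Big)=3\det(I+t\Omega)^{-1/2}\sum_i(1+t\sigma_i^2)V_i(\Gamma).\tag{5}$$

*If $\operatorname{tr}\Sigma=1$, this is at least $3e^{-9t/2}B(\Sigma)$.*

*(ii) For a connected design, $B(\Sigma)=0$ if and only if $\Omega=vM$ for a scalar $v$.*

*(iii) With $\bar P=\max_iP_{ii}$,*

$$B(\Sigma)\ge(1-2\bar P)\sum_{i<k}P_{ik}^2(\sigma_i^2-\sigma_k^2)^2 .$$

The factor $e^{-tw/2}$ is essential. A shrinkage estimator must divide by an estimate of scale, and (5) shows that positivity survives every weight that is a mixture of such exponentials.

### 3.3 Constructing estimators: Steps (ii)–(iii)

Fix constants $\ell\ge1$, $a\ge0$ and $\lambda\ge0$. For $x\in\mathcal V$, $r\in\mathcal V^\perp$ and $w=\|r\|^2>0$, put

$$\psi=\frac1{\ell^2w+\|x\|^2},\qquad K=\psi xx^{\mathrm T},\qquad \rho=\operatorname{tr}K,\qquad \alpha=\frac{aw}{1+aw},\qquad \kappa=\frac{w^2\psi}{1+aw}.$$

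Define

$$h(x,r)=\frac{\kappa}{w}\big\{(m+2\rho-2\alpha)x+P\operatorname{diag}(q)r\big\},\qquad q_i=mu_i+\frac{\lambda r_i^2}{wM_{ii}},\tag{6}$$

where $u$ is specified below. The constant $a$ is used only to combine the components of a disconnected design.

Two devices in (6) are borrowed. The first term equals $(m-2)k/w+2\,\partial k/\partial w$ with $k=\kappa x$, which is the seed function construction of Gleser (1986). A large constant in the denominator goes back to Stein (1956) and Brown (1966).

**Theorem 2.** *Let the design be connected, with $n\ge2$, and consider either of the following cases.*

*(a) Assume $m(p-2)>2$. Take $a=0$, let $u$ be the minimum-norm solution of (4) with $G=P-(2+2/m)K$, and put $t(\rho)\equiv(p-2-2/m)/2$.*

*(b) Assume $\bar P<1/3$. Take $u=0$, fix $\iota>0$, and put $t(\rho)=p-2\rho-\iota$.*

*There are constants $\lambda$, $L$ and $C$, depending only on the design and $\iota$, such that*

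$$E\{\xi^{\mathrm T}h(X,R)\}\ge E\{\kappa\,t(\rho)\}\qquad\text{and}\qquad\|h(X,R)\|^2\le C\kappa\tag{7}$$

*for all $\ell\ge L$, all $\mu$ and $\Sigma$, and, in case (b), all $a\ge0$. Here $\kappa$ and $\rho$ are evaluated at $(X,R)$.*

Step (iii) now gives the main result.

**Theorem 3.** *If $p\le2$, then $X$ is admissible in (1). Suppose that $p\ge3$ and that either*

*(a) the design is connected and $n\ge6$, or*

*(b) all leverages are below $1/3$.*

*Then there is an estimator whose risk is strictly less than that of $X$ at every $(\mu,\Sigma)$. In case (a), it is $X-\eta h(X,R)$ with $h$ as in Theorem 2(a), and*

$$\Delta(\eta h)\ge c\,\frac{(\operatorname{tr}\Sigma)^2}{\operatorname{tr}\Sigma+\|\mu\|^2},\tag{8}$$

*where $\eta,c>0$ depend only on the design.*

By (8), the relative risk at $\mu=0$ is bounded away from one uniformly over all variance patterns. Inadmissibility also follows if just one connected component of the design has rank at least three and at least six observations: apply the estimator to that component alone.

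**Corollary 1.** *The admissibility and inadmissibility assertions of Theorem 3 hold for estimating $\beta$ under any positive definite quadratic loss. The domination also holds when $\varepsilon_i=s_iz_i$, where the $z_i$ are independent standard normal variables and $(s_1,\ldots,s_n)$ is any positive, square integrable random vector independent of them.*

Thus one estimator works simultaneously for independent normal, Laplace, logistic and finite-variance $t$ errors with arbitrary scales.

### 3.4 Evaluating estimators

The constants in Theorem 3 come from a compactness argument, so it does not show that the gain can be large. A natural benchmark is the best multiple of $X$ chosen with knowledge of $(\mu,\Sigma)$. Its gain is

$$\mathcal I=\frac{T^2}{T+\|\mu\|^2}.$$

**Theorem 4.** *For every $\gamma\in(0,1/4)$ and $\tau\in(0,1)$ there are $\vartheta,c>0$, depending only on $(\gamma,\tau)$, with the following property. If*

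$$\gamma\le P_{ii}\le\tfrac12-\gamma\quad\text{for all }i,\qquad |P_{ik}|\le\vartheta\quad\text{for all }i\ne k,\tag{9}$$

*then there is an estimator $X-h_*$ such that*

*(i) $\Delta(h_*)\ge c\,\mathcal I$ for all $\mu$ and all $\Sigma$;*

*(ii) $\Delta(h_*)\ge(1-\tau)\mathcal I$ for all $\mu$, whenever $\max_i\sigma_i^2\le\vartheta\operatorname{tr}\Sigma$.*

At $\mu=0$, part (ii) removes all but a fraction $\tau$ of the least squares risk. Part (i) guarantees an improvement when the condition in (ii) fails.

The function $h_*$ is a convex combination of a simplified version of (6) and a James–Stein term. The latter is switched off when one residual is a noticeable part of $w$. It estimates $T$ by the method of Hartley, Rao and Kiefer (1969); see also Cattaneo, Jansson and Newey (2018).

## 4. Examples

*Regressors in general position.* Suppose $n>p$ and every $p$ rows of $F$ are linearly independent. If the rows are split into two nonempty groups, the two ranks add to more than $p$. Hence $P$ is not block diagonal, and the design is connected. Theorem 3(a) applies for $p\ge3$ and $n\ge6$. This includes $n=p+1$, where one residual degree of freedom is available for $n$ variances.

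*Analysis of variance.* The complete additive two-way layout is connected, and Theorem 3(a) applies once both factors have at least two levels and there are six cells. The one-way layout is disconnected. Theorem 3(b) applies to it if there are at least three groups, each with at least four observations. Variances may differ within groups.

*Many regressors.* Let $F$ have independent standard normal entries, with $p/n\to y\in(0,1/2)$. For each unit vector $e$, the variable $e^{\mathrm T}Pe$ has the $\mathrm{Beta}(p/2,m/2)$ distribution, which concentrates exponentially. Polarization and a union bound show that all entries of $P-(p/n)I$ tend to zero uniformly in probability. So (9) holds with probability tending to one, for every $\gamma<\min(y,1/2-y)$ and every $\vartheta>0$.

## 5. Conclusion

For the designs in Theorem 3, unknown heteroscedasticity leaves the critical dimension of Stein's phenomenon at three. The improved estimators use the signs of the residuals as well as their sizes, and so combine shrinkage with reweighting.

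We have not classified every design. For $p\ge3$, the remaining ones have a leverage of at least $1/3$, and each of their components has rank at most two or at most five observations. We have also made no attempt to optimize the constants, which the proofs make very conservative. Calibrating them for practical use would require a numerical study.

## Appendix

**Preparation.** We allow singular diagonal $\Sigma\neq 0$, and write $\|\cdot\|$ for the operator norm of a matrix. The letters $c$ and $C$ denote positive constants that may change from line to line.

Replacing $(Y,a)$ by $(sY,a/s^2)$ multiplies $h$ by $s$ and $\kappa$ by $s^2$. We may therefore normalize $\operatorname{tr}\Sigma=1$. Then $E\|\varepsilon\|^{2k}\le(2k-1)!!$ and $\operatorname{tr}\Omega\ge\min_iM_{ii}$. Also, for $s>0$,

$$\Pr(w\le s)\le e\,Ee^{-w/s}=e\det(I+2\Omega/s)^{-1/2}\le e\{s/(2\operatorname{tr}\Omega)\}^{1/2}.\tag{A1}$$

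Put $N=(1+a)(\ell^2+\|\mu\|^2)$.

**Lemma 1.** *If $\bar P<1/3$, then $E(\|\varepsilon\|^2/w)^{4/3}$ is bounded uniformly in $\Sigma$.*

*Proof.* Let $S$ index the three largest variances, and let $\sigma_*^2$ be the smallest of these three. Write $\varepsilon=\varepsilon_S+\varepsilon'$, where $\varepsilon_S$ is supported on $S$ and $\varepsilon'$ on its complement. For $y$ supported on $S$ we have $\|Py\|^2\le3\bar P\|y\|^2$, so $\|My\|\ge c_0\|y\|$ with $c_0=(1-3\bar P)^{1/2}$.

Suppose $\|M\varepsilon\|\le s\|\varepsilon\|$ with $s\le c_0/2$. Then

$$c_0\|\varepsilon_S\|\le\tfrac12c_0(\|\varepsilon_S\|+\|\varepsilon'\|)+\|\varepsilon'\| .$$

Hence $\|\varepsilon\|\le C\|\varepsilon'\|$ and $\|M\varepsilon\|\le Cs\|\varepsilon'\|$. If $\sigma_*=0$, this event is null. Otherwise, given $\varepsilon'$, it confines $\varepsilon_S$ to a three-dimensional set of diameter at most $Cs\|\varepsilon'\|$. Its probability is therefore at most $Cs^3E\|\varepsilon'\|^3/\sigma_*^3\le Cs^3$. Thus $\Pr(\|\varepsilon\|^2/w\ge y)\le Cy^{-3/2}$, which proves the claim. ∎

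The next lemma allows $X$ to be replaced by $\mu$ in the coefficients of (6).

**Lemma 2.** *Let $\operatorname{tr}\Sigma=1$ and $\min_iM_{ii}\ge c_0>0$. Assume $a=0$ or $\bar P<1/3$. Suppose that, for nonnegative definite $K,K'$ of rank at most one and norm at most one,*

$$|\Phi(K,\varepsilon)|\le A\|\varepsilon\|^2,\qquad|\Phi(K,\varepsilon)-\Phi(K',\varepsilon)|\le A\|\varepsilon\|^2\|K-K'\| .$$

*Put $f(x)=N(\kappa/w)\Phi(K,\varepsilon)$, with $\kappa$ and $K$ evaluated at $(x,R)$. Then $\sup_{|s|\le1}|f(\mu+s\xi)|\le AZ$ for a variable $Z$ with $EZ^{6/5}\le C$, and*

$$E\sup_{|s|\le1}|f(\mu+s\xi)-f(\mu)|\le CA\ell^{-1/12}.$$

*The constant $C$ depends only on $c_0$ if $a=0$, and only on the design otherwise.*

*Proof.* For $x=\mu+s\xi$ with $|s|\le 1$, we have $\|\mu\|^2\le2\|x\|^2+2\|\xi\|^2$. Hence

$$N\kappa/w\le(1+2\|\varepsilon\|^2)\frac{1+a}{1+aw}.\tag{A2}$$

Take $Z=(1+2\|\varepsilon\|^2)\|\varepsilon\|^2$ if $a=0$, and $Z=(1+2\|\varepsilon\|^2)(\|\varepsilon\|^2+\|\varepsilon\|^2/w)$ otherwise. The moment bound follows from the Gaussian moments and, in the second case, from Lemma 1 and Hölder's inequality.

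The derivatives of $\log\psi$ and $K$ in a unit direction have norms at most $2\psi^{1/2}$ and $4\psi^{1/2}$, and $\psi^{1/2}\le1/(\ell\sqrt w)$. Therefore

$$|f(\mu+s\xi)-f(\mu)|\le6AZ\zeta,\qquad\zeta=\min\{1,\|\xi\|/(\ell\sqrt w)\}.$$

By (A1), $E\zeta^6\le E\zeta\le\Pr(w\le1/\ell)+\ell^{-1/2}E\|\xi\|\le C\ell^{-1/2}$. Hölder's inequality finishes the proof. ∎

We also use symmetry. The pairs $(\xi,R)$ and $(-\xi,-R)$ have the same distribution. So, for a function $g(x,w)$ that is smooth in $x$, with the integrability supplied by Lemma 2,

$$E\,\xi^{\mathrm T}g(X,w)=\tfrac12E\,\xi^{\mathrm T}\{g(\mu+\xi,w)-g(\mu-\xi,w)\}=\tfrac12\int_{-1}^1E\,\xi^{\mathrm T}\nabla_xg(\mu+s\xi,w)\xi\,ds.\tag{A3}$$

**Proof of Theorem 1.** (i) We have $Ee^{-tw/2}=\det(I+t\Omega)^{-1/2}$. Under the probability measure tilted by $e^{-tw/2}$, the vector $\varepsilon$ is centered normal with covariance

$$\Sigma_t=\Sigma^{1/2}(I+t\Sigma^{1/2}M\Sigma^{1/2})^{-1}\Sigma^{1/2}.$$

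This matrix satisfies $\Sigma_tM=\Sigma M(I+t\Omega)^{-1}=\Sigma(M-t\Gamma)$ and $M\Sigma_tM=\Gamma$. Under the tilted measure, therefore,

$$\operatorname{var}(R_i)=\Gamma_{ii},\qquad\operatorname{cov}(\xi_i,R_i)=\sigma_i^2(M_{ii}-t\Gamma_{ii})-\Gamma_{ii}.$$

The mean of $\xi_iR_i^3$ is three times the product of these two quantities. So the tilted mean of the sum in (5) is

$$3\sum_i\{\sigma_i^2\Gamma_{ii}-(1+t\sigma_i^2)\Gamma_{ii}^2/M_{ii}\}.$$

Since $\Omega=\Gamma+t\Omega\Gamma$,

$$\sum_i\sigma_i^2\Gamma_{ii}=\operatorname{tr}(\Omega\Gamma)=\operatorname{tr}\Gamma^2+t\operatorname{tr}(\Omega\Gamma^2)=\sum_i(1+t\sigma_i^2)(\Gamma^2)_{ii}.$$

This proves (5).

Now let $\operatorname{tr}\Sigma=1$. The ratio $V_i(\Gamma)/M_{ii}$ is the variance of $y/(1+ty)$ when $y$ follows the spectral measure of $\Omega$ at the unit vector $Me_i/\sqrt{M_{ii}}$. That measure lies in $[0,1]$, where the function has slope at least $(1+t)^{-2}$. Hence $V_i(\Gamma)\ge(1+t)^{-4}V_i(\Omega)\ge e^{-4t}V_i(\Omega)$. The determinant factor is at least $e^{-t/2}$, and the lower bound follows.

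(ii) We have $B(\Sigma)=0$ exactly when every $Me_i$ is an eigenvector of $\Omega$. If $P_{ik}\ne0$ with $i\neq k$, then $Me_i$ and $Me_k$ are not orthogonal, so their eigenvalues agree. By connectedness, all the eigenvalues agree. The vectors $Me_i$ span $\mathcal V^\perp$, so $\Omega=vM$. The converse is immediate.

(iii) Let $M_0=\operatorname{diag}(M_{11},\ldots,M_{nn})$, so that $M\circ M=M_0-\Lambda$. We have $\operatorname{tr}\Omega^2=(\sigma^2)^{\mathrm T}(M\circ M)\sigma^2$ and $\Omega_{ii}=\{(M\circ M)\sigma^2\}_i$. Thus

$$B(\Sigma)=(\sigma^2)^{\mathrm T}(\Lambda-\Lambda M_0^{-1}\Lambda)\sigma^2 .$$

A Laplacian is at most twice its diagonal, and $\Lambda_{ii}=P_{ii}M_{ii}$. Hence $\Lambda\preceq2\bar PM_0$, which gives $\Lambda M_0^{-1}\Lambda\preceq2\bar P\Lambda$. The claim follows. ∎

**Proof of Theorem 2.** Connectedness gives $0<P_{ii}<1$, because $P_{ii}M_{ii}=\sum_{k\ne i}P_{ik}^2>0$. Normalize $\operatorname{tr}\Sigma=1$.

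Once $\lambda$ is fixed, the $q_i$ are bounded, and

$$\|h\|^2\le C(\kappa/w)^2(\|x\|^2+w)\le C\kappa .$$

It remains to prove the first inequality in (7). The Jacobian on $\mathcal V$ of the first term of (6) is $(\kappa/w)H$, where

$$H=(m+2\rho-2\alpha)(P-2K)+4(1-\rho)K .$$

Define

$$J=N\,E\Big[\frac\kappa w\Big\{\xi^{\mathrm T}H\xi+m\sum_iu_i\xi_iR_i-w\,t(\rho)\Big\}\Big],\qquad J'=N\,E\Big[\frac{\kappa}{w^2}\sum_i\frac{\xi_iR_i^3}{M_{ii}}\Big],$$

with all coefficients evaluated at $x=\mu$. By (A3) and Lemma 2,

$$N\,E\{\xi^{\mathrm T}h(X,R)-\kappa t(\rho)\}\ge J+\lambda J'-C(1+\lambda)\ell^{-1/12},\tag{A4}$$

where the left side is evaluated at $x=X$. We will choose $\lambda$ so that $J+\lambda J'$ is bounded below by a positive constant.

*The cubic term.* At $x=\mu$,

$$\frac\kappa{w^2}=\int_0^\infty\!\!\int_0^\infty e^{-s_1(\ell^2w+\|\mu\|^2)-s_2(1+aw)}\,ds_1\,ds_2 .$$

Theorem 1(i) and Fubini's theorem give

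$$J'\ge\frac{3NB(\Sigma)}{(9\ell^2+\|\mu\|^2)(1+9a)}\ge\frac{B(\Sigma)}{27}.\tag{A5}$$

*Compactness.* Put

$$z=\frac{\mu}{(\ell^2+\|\mu\|^2)^{1/2}},\qquad\omega=\frac a{1+a},\qquad\phi=\frac1{(1-\|z\|^2)w+\|z\|^2}.$$

At $x=\mu$ we have

$$K=\phi zz^{\mathrm T},\qquad\alpha=\frac{\omega w}{1-\omega+\omega w},\qquad N\kappa=\frac{w^2\phi}{1-\omega+\omega w}\ge\min(1,w)^2 .\tag{A6}$$

So $J$ depends only on $(\Sigma,z,\omega)$. These formulas extend it to the compact set on which $\Sigma\succeq0$ is diagonal with trace one, $\|z\|\le1$, and $\omega\in[0,1]$. In case (a) we keep $\omega=0$.

Write $\varepsilon=\Sigma^{1/2}\varepsilon_0$ with $\varepsilon_0$ standard normal. The integrand of $J$ is continuous in the parameters wherever $w>0$, which holds almost surely for each $\Sigma$. By Lemma 2, the integrand is bounded in $L^{6/5}$. Hence $J$ is continuous on the compact set.

*The set $B(\Sigma)=0$.* Here $\Omega=vM$ with $v>0$, so $w\sim v\chi_m^2$. Put $D=P\Sigma P$ and $W=P\Sigma M\Sigma P/v$. The vector $\xi$ is the sum of $P\Sigma R/v$ and an independent centered normal vector with covariance $D-W$. Thus $0\preceq W\preceq D$. Since $E(RR^{\mathrm T}\mid w)=(w/m)M$,

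$$E(\xi\xi^{\mathrm T}\mid w)=D-W+\frac w{mv}W,\qquad E(\xi_iR_i\mid w)=\frac w{mv}(\Lambda\sigma^2)_i .\tag{A7}$$

First take $\|z\|<1$ and $\omega<1$. Let $k=\kappa x$, so that $\nabla_xk=\kappa(P-2K)$. Because $w\,\partial_w\log\kappa=1+\rho-\alpha$,

$$(\kappa/w)H=(m-2)\nabla_xk/w+2\,\partial_w\nabla_xk .$$

Integrate by parts against the density of $w$. There is no boundary term, since $\nabla_xk=O(w)$. We obtain $E\{(\kappa/w)H\}=E\{\kappa(P-2K)\}/v$. Together with (A7), this gives

$$E\Big(\frac\kappa w\xi^{\mathrm T}H\xi\Big)=\frac1vE\Big(\kappa\Big[\operatorname{tr}\{D(P-2K)\}+\frac2m\operatorname{tr}(WH_1)\Big]\Big),\tag{A8}$$

where $H_1=(\rho-\alpha)(P-2K)+2(1-\rho)K$.

In case (a), $\alpha=0$. Since $\rho P\succeq K$,

$$H_1+K=\rho P+(3-4\rho)K\succeq4(1-\rho)K\succeq0 .$$

So $\operatorname{tr}(WH_1)\ge-\operatorname{tr}(WK)\ge-\operatorname{tr}(DK)$, and (A8) is at least $E\{\kappa\operatorname{tr}(\Sigma G)\}/v$. By (A7), (4) and $\operatorname{tr}(\Sigma M)=mv$,

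$$E\Big(\frac{m\kappa}w\sum_iu_i\xi_iR_i\Big)=\frac1vE(\kappa\,u^{\mathrm T}\Lambda\sigma^2)=\frac1vE\big[\kappa\{v\operatorname{tr}G-\operatorname{tr}(\Sigma G)\}\big].$$

When the two contributions are added, the terms in $\operatorname{tr}(\Sigma G)$ cancel. As $\operatorname{tr}G\ge p-2-2/m$, we get $J\ge\frac12(p-2-2/m)NE\kappa$.

In case (b), Theorem 1(iii) and connectedness give $\Sigma=vI$. Then $W=0$ and $D=vP$, so (A8) equals $E\{\kappa(p-2\rho)\}$. Hence $J=\iota NE\kappa$.

In both cases, (A6) shows that $J\ge cE\min(1,w)^2>0$. By continuity, this also holds when $\|z\|=1$ or $\omega=1$.

*Choice of constants.* On the compact set where $J\le0$, the continuous function $B$ is positive, and hence bounded away from zero. So for $\lambda$ large enough, $J+\lambda B/27$ is positive everywhere, and its minimum is positive. Fix this $\lambda$. By (A5), the right side of (A4) is positive for all $\ell\ge L$ if $L$ is large enough. ∎

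**Proof of Theorem 3.** Let $p\le2$, and suppose that $\delta(Y)$ has risk no greater than that of $X$. Take $\Sigma=I$. Then $R$ is independent of $X$, and its distribution does not depend on $\mu$. Unless $\delta=X$ almost everywhere, strict convexity and Jensen's inequality show that $E\{(\delta+X)/2\mid X\}$ has strictly smaller risk than $X$. This is impossible, because the usual estimator of a normal mean with identity covariance is admissible under squared error in dimensions one and two (Blyth, 1951; Stein, 1956). Hence $\delta=X$ Lebesgue almost everywhere, and the two risks agree for all positive definite $\Sigma$.

In case (a), connectedness implies $m\ge1$. Together with $p\ge3$ and $p+m\ge6$, this gives $m(p-2)>2$. Apply Theorem 2(a) with $\ell=L$. For small $\eta>0$,

$$\Delta(\eta h)\ge\{\eta(p-2-2/m)-C\eta^2\}E\kappa\ge cE\kappa .$$

By the Cauchy–Schwarz inequality,

$$E\kappa\ge\frac{(Ew)^2}{E(L^2w+\|X\|^2)}=\frac{(\operatorname{tr}\Omega)^2}{L^2\operatorname{tr}\Omega+T+\|\mu\|^2}.$$

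Since $\min_iM_{ii}\operatorname{tr}\Sigma\le\operatorname{tr}\Omega\le\operatorname{tr}\Sigma$ and $T\le\operatorname{tr}\Sigma$, this proves (8).

In case (b), discard the zero rows of $F$, and label the connected components $j=1,\ldots,k$. The matrix $P$ is block diagonal, so each component is a connected model of the form (1), of rank $p_j\geq 1$, and the components are independent. Let $X^{(j)}$ and $w_j$ be the fitted vector and residual sum of squares of component $j$.

Apply Theorem 2(b) to each component with $\iota=1/(2k)$, and let $L$ be the largest of the resulting thresholds. Define $h_j$ by (6) for component $j$, with

$$a=\sum_{i\ne j}\frac1{w_i},\qquad\ell^2=L^2+\sum_{i\ne j}\frac{\|X^{(i)}\|^2}{w_i}.$$

These are constants given the other components, so (7) applies conditionally. The value of $\kappa$ is the same for every component, and

$$\kappa=\frac{(\sum_i1/w_i)^{-1}}{L^2+\sum_i\|X^{(i)}\|^2/w_i},\qquad\rho_j=\frac{\|X^{(j)}\|^2/w_j}{L^2+\sum_i\|X^{(i)}\|^2/w_i}.$$

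In particular, $\sum_j\rho_j\le1$. For $h=(h_1,\ldots,h_k)$, summing (7) gives $E\xi^{\mathrm T}h\ge(p-5/2)E\kappa$ and $\|h\|^2\le C\kappa$. Since $0<E\kappa<\infty$, we have $\Delta(\eta h)>0$ for a small $\eta$ that depends only on the design. ∎

**Proof of Corollary 1.** A positive definite quadratic loss for $\beta$ has the form $(\delta-\mu)^{\mathrm T}Q(\delta-\mu)$, with $Q$ positive definite on $\mathcal V$. Let $q_0$ be the smallest eigenvalue of $Q$. Under this loss, the gain of $X-q_0Q^{-1}h$ is

$$E(2q_0\xi^{\mathrm T}h-q_0^2h^{\mathrm T}Q^{-1}h)\ge q_0\Delta(h).$$

The same argument applies with the two losses interchanged, so admissibility does not depend on $Q$. This device is standard; see Rao (1976). For random scales, condition on $(s_1,\ldots,s_n)$. ∎

**Proof of Theorem 4.** All estimators below are scale equivariant, so take $\operatorname{tr}\Sigma=1$. Constants depend only on $\gamma$ unless stated otherwise. By (9), $M_{ii}\ge1/2$, $\gamma\le T\le1/2$, and

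$$\gamma^2\le(1+\|\mu\|^2)\mathcal I\le1 .$$

Let $e$ be a unit vector in $\mathcal V$ with $\mu=\|\mu\|e$.

*A uniform gain.* With $a=0$, define

$$h_1(x,r)=\frac\kappa w\Big\{x+\lambda P\operatorname{diag}\Big(\frac{r_i^2}{wM_{ii}}\Big)r\Big\}.$$

By (A6), at $x=\mu$ we have $\min(1,w)\le N\kappa/w\le1+w$ and $K\preceq ee^{\mathrm T}$. So (A3), Lemma 2 and (A5) give

$$N\,E\xi^{\mathrm T}h_1\ge E\{\min(1,w)\|\xi\|^2\}-2E\{(1+w)(e^{\mathrm T}\xi)^2\}+\frac{\lambda B(\Sigma)}{27}-C(1+\lambda)\ell^{-1/12}.$$

Because $E\|\xi\|^4\le3T^2$, the first term is at least $sT\{1-\sqrt{3\Pr(w\le s)}\}$ for $s\le1$. By (A1), a small absolute $s$ makes this at least a constant $2c_1>0$. By the Cauchy–Schwarz inequality, $E\{(1+w)(e^{\mathrm T}\xi)^2\}\le5\|\Sigma\|$. The first two terms together are thus at least $2c_1-10\|\Sigma\|$. This is at least $c_1$ when $\|\Sigma\|\le\vartheta_0:=c_1/10$.

Suppose instead that $\sigma_i^2=\|\Sigma\|>\vartheta_0$. Fewer than $2/\vartheta_0$ variances exceed $\sigma_i^2/2$, and $\sum_{k\ne i}P_{ik}^2=P_{ii}M_{ii}\ge\gamma/2$. Require $\vartheta^2\le\gamma\vartheta_0/8$. Then Theorem 1(iii) gives

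$$B(\Sigma)\ge2\gamma\,\frac{\vartheta_0^2}4\Big(\frac\gamma2-\frac{2\vartheta^2}{\vartheta_0}\Big)\ge\frac{\gamma^2\vartheta_0^2}8=:c_2 .$$

Take $\lambda=270/c_2$, and then take $\ell$ large. In both cases, $NE\xi^{\mathrm T}h_1\ge c_1/2$. Moreover, $\|h_1\|^2\le C\kappa$, and $NE\kappa\le C$ by (A2). So for a small constant $\eta$,

$$\Delta(\eta h_1)\ge c_3\mathcal I\qquad\text{for all }\mu,\Sigma.\tag{A9}$$

*A James–Stein term.* The matrix $M\circ M$ is diagonally dominant, with margin $M_{ii}(1-2P_{ii})\ge\gamma$ in row $i$. Therefore the solution $b$ of $(M\circ M)b=(P_{11},\ldots,P_{nn})^{\mathrm T}$ has $|b_i|\le1/(2\gamma)$. The statistic $\sum_ib_iR_i^2$ has mean $T$ and variance at most $C\operatorname{tr}\Omega^2\le C\|\Sigma\|$. Let $\hat T$ be its positive part.

For a small $d>0$, put $\nu=d^{16}$ and define

$$\mathcal E=\{\max_iR_i^2\le\nu w\},\qquad g(x)=\frac{\hat Tx}{\max(\hat T,\|x\|^2)},\qquad h_2=1_{\mathcal E}\,g(X),$$

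with $g=0$ if $\hat T=0$. Both $\mathcal E$ and $\hat T$ are even in $R$. Writing $g_\pm=g(\mu\pm\xi)$, we have $\Delta(h_2)=E(1_{\mathcal E}\Psi)$, where

$$\Psi=\xi^{\mathrm T}(g_+-g_-)-\tfrac12\|g_+\|^2-\tfrac12\|g_-\|^2 .$$

The local Lipschitz constant of $g$ and the ratio $\|g(x)\|^2/\hat T$ are both at most $2\hat T/(\hat T+\|x\|^2)$. For $x=\mu+s\xi$ with $|s|\le1$,

$$(1+\|\mu\|^2)\frac{\hat T}{\hat T+\|x\|^2}\le1+2\|\xi\|^2+2\hat T .$$

Since $\hat T\le w/(2\gamma)$, it follows that

$$E(\Psi/\mathcal I)^2\le C.\tag{A10}$$

Suppose first that $\sigma_i^2=\|\Sigma\|>d^4$. Then $\operatorname{var}(R_i)\ge M_{ii}^2\sigma_i^2\ge d^4/4$, so

$$\Pr(\mathcal E)\le\Pr(w>\nu^{-1/2})+\Pr(R_i^2\le\nu^{1/2})\le d^8+2d^2 .$$

By (A10), $\Delta(h_2)\ge-Cd\,\mathcal I$.

Suppose next that $\|\Sigma\|\le d^4$. Let $\mathcal G$ be the event that $|\hat T-T|$, $|\|\xi\|^2-T|$ and $|e^{\mathrm T}\xi|$ are all at most $d$. Chebyshev's inequality gives $\Pr(\mathcal G^c)\le Cd^2$. Put $Q_\pm=\max(\hat T,\|\mu\pm\xi\|^2)$. On $\mathcal G$,

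$$Q_\pm=(T+\|\mu\|^2)\{1+O(d)\},\qquad|Q_+-Q_-|\le4d\|\mu\| .$$

Consequently, on $\mathcal G$,

$$\xi^{\mathrm T}(g_+-g_-)=\hat T\|\xi\|^2(Q_+^{-1}+Q_-^{-1})+\hat T\,\mu^{\mathrm T}\xi\,(Q_+^{-1}-Q_-^{-1})=\{2+O(d)\}\mathcal I,$$

and $\|g_\pm\|^2\le\hat T^2/Q_\pm=\{1+O(d)\}\mathcal I$. So $\Psi\ge(1-Cd)\mathcal I$ on $\mathcal G$. Using (A10) on $\mathcal G^c$, we obtain

$$\Delta(h_2)\ge\{\Pr(\mathcal E)-Cd\}\mathcal I .$$

Finally, suppose that $\|\Sigma\|\le\vartheta\le d^{33}/80$. We have $Ew\ge1/2$, $\operatorname{var}(w)\le2\vartheta$ and $E\sum_iR_i^4\le3\vartheta$. Therefore

$$\Pr(\mathcal E^c)\le\Pr(w<1/4)+\Pr\Big(\sum_iR_i^4>\nu^2/16\Big)\le32\vartheta+48\vartheta/\nu^2\le d .$$

In summary, there is a constant $C_1$ such that

$$\Delta(h_2)\ge-C_1d\,\mathcal I\ \text{ always},\qquad\Delta(h_2)\ge(1-C_1d)\mathcal I\ \text{ if }\|\Sigma\|\le\vartheta.\tag{A11}$$

*Combination.* Choose $d$ small enough that $C_1d\le\min(\tau c_3/4,\tau/2)$. Then choose $\vartheta$ to meet the two requirements above, and put

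$$h_*=(\tau/2)\,\eta h_1+(1-\tau/2)\,h_2 .$$

The functional $\Delta$ is concave. By (A9) and (A11), $\Delta(h_*)\ge(\tau c_3/4)\mathcal I$ for all $\mu$ and $\Sigma$. If $\|\Sigma\|\le\vartheta$, then $\Delta(h_*)\ge(1-\tau/2)^2\mathcal I\ge(1-\tau)\mathcal I$. ∎
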